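\documentclass[12pt,english]{smfart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{smfenum}
\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\Fbar}{\overline{\mathbf{F}}}
\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Css}{C_{\mathrm{ss}}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

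\title{Semisimplicity of Frobenius for modular forms of all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\NumberTheoremsIn{subsection}

\begin{document}

\begin{abstract}
Let $N$ be a squarefree integer. We show that there is a set of primes $p$ of density one for which the crystalline Frobenius at $p$ is semisimple for every newform of level dividing $N$ and trivial character, whatever its weight. For these primes, $U_p$ is diagonalizable on $S_k(\Gamma_0(Np))$ for all $k$, and Tate's conjecture holds modulo $p$ for the tensor powers of all but finitely many of the corresponding motives. We also obtain a partial result for arbitrary level and character. The proof is a sieve on the Galois representations modulo $\ell$, in which those with image in $\PGL_2(\FF_\ell)$ are removed by a single quadratic condition on $p$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
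\tableofcontents

\section*{Introduction}

Let $p$ be a prime and let $V$ be a crystalline representation of $G_{\Qp}$. In the Iwasawa theory of $V$, as developed by Perrin-Riou \cite{PR}, one has to compare the kernels and the cokernels of the operators $1-p^j\varphi$ on $\dcris(V)$, and it is common to assume that $\varphi$ is semisimple (see for instance \cite{Ber}). Benois and Berger \cite{BB} proved the conjectures $\delta_{\ZZ_p}(V)$ and $C_{\mathrm{EP}}$ for crystalline representations without this assumption. The assumption itself is expected to hold whenever $V$ comes from a smooth projective variety, but this is not known even for modular forms. The purpose of this article is to prove it for the modular forms of a given squarefree level, in all weights at once, when $p$ lies outside a set of density zero.

We first recall the conjecture. Let $f=\sum a_n(f)e^{2\pi i nz}$ be a newform of weight $k\geq 2$ and character $\psi$, whose level is prime to $p$. Let $\alpha_p(f)$ and $\beta_p(f)$ be the roots of
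\[ X^2-a_p(f)X+\psi(p)p^{k-1}. \]
They are the eigenvalues of $\varphi$ on $\dcris(V_f)$, where $V_f$ is the $p$-adic representation attached to $f$. The operator $\varphi$ is never a scalar, so it is semisimple exactly when the following statement holds (cf.\ proposition \ref{equiv}).

\begin{enonce*}{Conjecture $\Css(f,p)$}
We have $\alpha_p(f)\neq\beta_p(f)$.
\end{enonce*}

Equivalently, Deligne's inequality $|a_p(f)|\leq 2p^{(k-1)/2}$ is strict. Coleman and Edixhoven \cite{CE} showed that this follows from Tate's conjecture.

Let $\calN(N)$ be the set of newforms of trivial character, of level dividing $N$ and of any weight $k\geq 2$. In the theory of $p$-adic families, the prime $p$ and the tame level $N$ are fixed and the weight varies. What one needs there is the following.

\begin{enonce*}{Conjecture $\Css(N,p)$}
If $p\nmid N$, then $\Css(f,p)$ holds for every $f\in\calN(N)$.
\end{enonce*}

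For one form $f\in\calN(N)$, the conjecture $\Css(f,p)$ can fail for only finitely many $p$, because its failure puts $\sqrt{p}$ in the field of coefficients of $f$. This gives no information on $\Css(N,p)$, since $\calN(N)$ is infinite. Our main result is the following.

\begin{enonce*}{Theorem A}
\begin{enumerate}
\item If $N$ is squarefree, then there is a set $\calS_N$ of primes, of natural density one, such that $\Css(N,p)$ holds for all $p\in\calS_N$. More precisely, if $p\in\calS_N$ and $f\in\calN(N)$, then either $a_p(f)=0$ or $\alpha_p(f)/\beta_p(f)$ is not a root of unity.
\item If $N$ is squarefree and $N\leq 10$, then $\Css(N,p)$ holds for all $p\nmid N$.
\item Let $N$ be any positive integer and let $q\nmid N$ be a prime. Consider the primes $p$ such that $\eps(p)=\eps(q)$ for every quadratic character $\eps$ unramified outside $N$. For all such $p$ outside a set of density zero, $\Css(f,p)$ holds for every newform $f$ of level $Mq$ with $M\mid N$, of any weight $k\geq 2$ and of any character modulo $M$.
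\end{enumerate}
\end{enonce*}

Let $M_f$ denote the motive attached to $f$ by Scholl \cite{Sc}.

\begin{enonce*}{Corollary B}
If $N$ is squarefree and $p\in\calS_N$, then:
\begin{enumerate}
\item for every $f\in\calN(N)$, the Frobenius at $p$ is semisimple on $\dcris(V_f)$ and on the $\ell$-adic realizations of $M_f$, $\ell\neq p$;
\item the operator $U_p$ is diagonalizable on $S_k(\Gamma_0(Np))$ for every $k\geq 2$;
\item for all but finitely many $f\in\calN(N)$, Tate's conjecture holds for all tensor powers of the reduction of $M_f$, over all finite extensions of $\FF_p$.
\end{enumerate}
\end{enonce*}

Both statements are proved in \S\ref{main}. Here is the idea. For a prime $\ell$, the forms of $\calN(N)$ give rise to only $O(\ell^2)$ projective representations modulo $\ell$. If $\Fr_p$ has distinct eigenvalues in each of them, then $\Css(N,p)$ holds. In a representation with image $\PGL_2(\FF_Q)$, a repeated eigenvalue occurs with probability about $1/Q$. We have no better bound than $O(\ell^2)$ for the number of representations with $Q=\ell$. A direct count therefore gives a chance of success that is exponentially small in $\ell$, and varying $\ell$ does not lead to density one. We show that for suitable $\ell$, all the representations with $Q=\ell$ have the same determinant modulo squares. The single condition $(\frac{p}{\ell})=-1$ then takes care of all of them, however many there are. The other representations have $Q\geq\ell^2$, which is just enough: the chance of success is now bounded below independently of $\ell$.

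Chapter \ref{modular} recalls what we need about the representations attached to modular forms. Chapter \ref{images} determines their projective images modulo $\ell$. The sieve is carried out in chapter \ref{sieve}.

Theorem A falls short of the full conjecture. For $N>10$ we do not show that the exceptional set of primes is empty, or even finite. For general levels and characters, we only treat the forms and the primes of (3). We also prove no new case of the Tamagawa number conjecture.

To finish, we list the earlier results. The conjecture $\Css(f,p)$ is proved in \cite{CE} when $k=2$, and the same paper discusses the case $k=3$ using work of Ulmer. The case $N=1$ of (2) is in \cite{Go}, and the congruence argument of \S\ref{small} is of the same kind. Density theorems for the coefficients of a single form are due to Serre \cite{Se}. The finiteness of the set of systems of eigenvalues modulo $\ell$ is due to Serre, Tate and Jochnowitz \cite{Jo}. The use of semistability to exclude small images goes back to Serre and Ribet (see \cite{R2}). The finiteness in (3) of corollary B comes from a theorem of Calegari and Talebizadeh Sardari \cite{CT}.

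\section{Representations attached to modular forms}\label{modular}

We view $\Qbar$ as a subfield of $\mathbf{C}$ and we write $G_\QQ=\Gal(\Qbar/\QQ)$. For every prime $\ell$ we fix an embedding $\Qbar\to\Qbar_\ell$, and $x\mapsto\overline{x}\in\Fbar_\ell$ denotes the corresponding reduction map. We write $\Fr_p$ for an arithmetic Frobenius at $p$ and $\omega$ for the cyclotomic character modulo $\ell$. Ramification always refers to finite places.

If $\ell$ is odd, then $\chi_\ell:G_\QQ\to\{\pm1\}$ is the character such that $\chi_\ell(\Fr_p)=(\frac{p}{\ell})$. It is the only non-trivial quadratic character unramified outside $\ell$.

The results of this chapter are known.

\Subsection{The crystalline Frobenius}\label{crys}

Let $f$ be a newform of level $M$, weight $k\geq2$ and character $\psi$. Deligne's representation $\rho_{f,\ell}:G_\QQ\to\GL_2(\Qbar_\ell)$ is unramified outside $M\ell$. For $p\nmid M\ell$, the eigenvalues of $\rho_{f,\ell}(\Fr_p)$ are $\alpha_p(f)$ and $\beta_p(f)$. For $p\nmid M$ we put
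\[ t_p(f)=\frac{a_p(f)^2}{\psi(p)p^{k-1}}=\frac{\alpha_p(f)}{\beta_p(f)}+2+\frac{\beta_p(f)}{\alpha_p(f)}, \]
so that $\Css(f,p)$ says that $t_p(f)\neq 4$.

Let $V_f$ be the restriction to $G_{\Qp}$ of the dual of $\rho_{f,p}$. If $p\nmid M$, then $V_f$ is crystalline, the jumps of the filtration of $\dcris(V_f)$ are $0$ and $k-1$, and the eigenvalues of $\varphi$ are $\alpha_p(f)$ and $\beta_p(f)$ (see \cite{Sc,Sa}). The following observation is due to Coleman and Edixhoven.

\begin{prop}\label{equiv}
If $p\nmid M$, then the following are equivalent:
\begin{enumerate}
\item $\alpha_p(f)\neq\beta_p(f)$;
\item $\varphi$ is semisimple on $\dcris(V_f)$;
\item for $D=\dcris(\mathrm{End}(V_f))$, the natural map $D^{\varphi=1}\to D/(1-\varphi)D$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2) and (2) implies (3). Suppose that both eigenvalues are equal to $\alpha$, which then has valuation $(k-1)/2$. If $\varphi$ were a scalar, then $\Fil^{k-1}\dcris(V_f)$ would be a $\varphi$-stable line with Hodge number $k-1$ and Newton number $(k-1)/2$. This contradicts weak admissibility. Hence $\varphi=\alpha u$ with $u\neq1$ unipotent. Conjugation by $u$ is unipotent and non-trivial on $D$, so (3) fails.
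\end{proof}

The two spaces in (3) are the ones which occur in the descent computations of \cite[\S 4.2]{BB}.

\Subsection{Reduction modulo $\ell$}\label{residual}

Let $\rhobar_{f,\ell}:G_\QQ\to\GL_2(\Fbar_\ell)$ be the semisimplified reduction of $\rho_{f,\ell}$, and let $P_{f,\ell}:G_\QQ\to\PGL_2(\Fbar_\ell)$ be the associated projective representation. We say that $f$ is special at a prime $q$ if $q$ divides $M$ exactly once and $\psi$ is unramified at $q$. If $N$ is squarefree, then a form of $\calN(N)$ is special at every prime dividing its level.

\begin{prop}\label{local}
The conductor of $\rhobar_{f,\ell}$ away from $\ell$ divides $M$. If $f$ is special at $q\neq\ell$, then:
\begin{enumerate}
\item the image under $\rhobar_{f,\ell}$ of an inertia group at $q$ is an $\ell$-group;
\item the quotient of the two eigenvalues of $\rhobar_{f,\ell}(\Fr_q)$ is $q^{\pm1}$.
\end{enumerate}
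\end{prop}

\begin{proof}
By \cite{Ca}, the conductor of $\rho_{f,\ell}$ agrees with $M$ away from $\ell$. Moreover, the restriction of $\rho_{f,\ell}$ to a decomposition group at a special prime is an extension of an unramified character $\eta$ by $\eta(1)$. The conductor can only decrease under reduction, and characteristic polynomials are preserved.
\end{proof}

\begin{prop}\label{weight}
Suppose that $\ell$ is odd and that $\rhobar_{f,\ell}$ is irreducible, and let $M'$ be the prime-to-$\ell$ part of $M$. Then some twist $\rhobar_{f,\ell}\otimes\omega^i$ arises from a cuspidal eigenform over $\Fbar_\ell$, in the sense of Katz, of level $\Gamma_1(M')$ and of weight $j\leq\ell+1$.
\end{prop}

\begin{proof}
See \cite[theorem 2.1]{R1} for the level and \cite[theorem 3.4]{Ed} for the weight (cf.\ also \cite{AS}).
\end{proof}

\begin{coro}\label{count}
Let $\ell$ be an odd prime, and let $f$ range over all newforms whose level divides a given integer $N$.
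\begin{enumerate}
\item There are only finitely many representations $\rhobar_{f,\ell}$. Up to conjugation, the irreducible ones give at most $N^2\ell^2$ projective representations.
\item Let $N'$ be the prime-to-$\ell$ part of $N$. If $N'=1$ and $\ell\leq 7$, or if $N'=2$ and $\ell\leq5$, then every $\rhobar_{f,\ell}$ is reducible.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\mu\leq N^2$ be the index of $\Gamma_1(N')$ in $\SL_2(\ZZ)$. The orders at the cusps of a non-zero form of weight $j$ add up to at most $j\mu/12$. The space of cusp forms of weight $j$ therefore has dimension at most $j\mu/12$, and
\[ \sum_{j\leq\ell+1}\frac{j\mu}{12}\leq \frac{N^2(\ell+1)(\ell+2)}{24}\leq N^2\ell^2. \]
The reducible representations are sums of two characters of conductor dividing $N\ell$. This proves (1).

The same bound shows that a non-zero cusp form has weight $j\geq12$ if $N'=1$. If $N'=2$, then $\mu=3$ and there are two cusps, so that $j\geq8$. This proves (2).
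\end{proof}

\begin{lemm}\label{reducible}
If $N$ is squarefree, $f\in\calN(N)$, $\ell$ is odd and $\rhobar_{f,\ell}$ is reducible, then $\rhobar_{f,\ell}=\omega^a\oplus\omega^b$ with $a+b$ odd.
\end{lemm}

\begin{proof}
The two characters have order prime to $\ell$. By proposition \ref{local} they are unramified outside $\ell$, so they are powers of $\omega$. Their product is $\omega^{k-1}$, and both $k$ and $\ell-1$ are even.
\end{proof}

\section{Projective images}\label{images}

The aim of this chapter is proposition \ref{dichotomy}, which separates the representations $P_{f,\ell}$ into two classes. We begin with some facts about finite groups. Throughout, $\ell\geq7$ and $Q$ is a power of $\ell$.

\Subsection{Subgroups of $\PGL_2$}\label{groups}

For $g\in\PGL_2(\Fbar_\ell)$, put $\tau(g)=\mathrm{Tr}(\widetilde{g})^2/\det(\widetilde{g})$, where $\widetilde{g}$ is any lift of $g$. If $p\nmid M\ell$, then
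\[ \tau(P_{f,\ell}(\Fr_p))=\overline{t_p(f)}. \tag{eq1} \]

Let $s:\PGL_2(\FF_\ell)\to\{\pm1\}$ be the Legendre symbol of the determinant. If $g\in\PGL_2(\FF_\ell)$ and $\tau(g)\neq0$, then
\[ \left(\frac{\tau(g)}{\ell}\right)=s(g). \tag{eq2} \]

We use the following classical facts (see \cite{Dic,Die}). A finite subgroup of $\PGL_2(\Fbar_\ell)$ with no fixed point on $\mathbf{P}^1$ is contained in the normalizer of a torus, or is isomorphic to $A_4$, $S_4$ or $A_5$, or is conjugate to some $\PSL_2(\FF_Q)$ or $\PGL_2(\FF_Q)$. The group $\PSL_2(\FF_Q)$ is simple of order $Q(Q^2-1)/2$. It is the derived group of $\PGL_2(\FF_Q)$, in which its centralizer is trivial. Each of its automorphisms is the composite of a field automorphism and of conjugation by an element of $\PGL_2(\FF_Q)$.

\begin{lemm}\label{proportion}
If $c\in\Fbar_\ell^\times$, then in each coset of $\PSL_2(\FF_Q)$ in $\PGL_2(\FF_Q)$, the proportion of elements $g$ with $\tau(g)=c$ is at most $2/(Q-1)$.
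\end{lemm}

\begin{proof}
Such an element has a unique lift $\left(\begin{smallmatrix} x&y\\ z&1-x\end{smallmatrix}\right)\in\GL_2(\FF_Q)$ of trace $1$, and then $yz=x(1-x)-1/c$. For each $x$ there are at most $Q-1$ pairs $(y,z)$, except for at most two values of $x$, for which there are $2Q-1$. This gives at most $Q(Q+1)$ elements, and a coset has $Q(Q^2-1)/2$ elements.
\end{proof}

We say that a continuous homomorphism $P:G_\QQ\to\PGL_2(\Fbar_\ell)$ is \emph{large} if its image is conjugate to $\PSL_2(\FF_Q)$ or $\PGL_2(\FF_Q)$ with $Q\geq\ell^2$. We then always conjugate $P$ so that its image is equal to this group. Let $H=\Gal(\Qbar/\QQ^{\mathrm{ab}})$. Since $H$ is the closure of the derived group of $G_\QQ$, we have $P(H)=\PSL_2(\FF_Q)$.

\begin{lemm}\label{goursat}
Let $P_1,\hdots,P_r$ be large representations, possibly in different characteristics.
\begin{enumerate}
\item If $P_1$ and $P_2$ have the same kernel on $H$, then they are defined over the same field $\FF_Q$, and there is $\sigma\in\mathrm{Aut}(\FF_Q)$ such that $\tau(P_2(g))=\sigma(\tau(P_1(g)))$ for all $g\in G_\QQ$.
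\item If the kernels of the $P_i$ on $H$ are pairwise distinct, then the map $H\to\prod_i P_i(H)$ is surjective.
\end{enumerate}
\end{lemm}

\begin{proof}
In (1), there is an isomorphism $u:P_1(H)\to P_2(H)$ such that $u\circ P_1=P_2$ on $H$. Comparing orders shows that the two fields are the same. Hence $u$ extends to an automorphism of $\PGL_2(\FF_Q)$, which is the composite of a field automorphism $\sigma$ and of an inner automorphism. If $g\in G_\QQ$ and $x\in H$, then conjugation by $u(P_1(g))$ and conjugation by $P_2(g)$ both send $P_2(x)$ to $P_2(gxg^{-1})$. The centralizer of $P_2(H)$ is trivial, so $u(P_1(g))=P_2(g)$. This proves (1).

We prove (2) by induction on $r$. Suppose that $H$ surjects onto $\prod_{i<r}P_i(H)$, with kernel $H'$. The group $P_r(H')$ is normal in $P_r(H)$, so it is either $P_r(H)$, in which case we are done, or trivial. In the second case $P_r|_H$ factors through $\prod_{i<r}P_i(H)$. A normal subgroup of a product of non-abelian simple groups is a product of some of the factors. Hence $P_r$ has the same kernel on $H$ as one of the other $P_i$, which is a contradiction.
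\end{proof}

\Subsection{Forms that are special at a prime}\label{special}

Fix an integer $N$ and a prime $q$. We say that a prime $\ell$ is \emph{admissible} if
\[ \ell\nmid N,\qquad \ell>q^5\qquad\text{and}\qquad\left(\frac{q}{\ell}\right)=-1. \]
The admissible primes have density $1/2$.

\begin{lemm}\label{frobq}
Suppose that $f$ is special at $q$ and that $\ell$ is admissible, and put $\gamma=P_{f,\ell}(\Fr_q)$. Then $\gamma$ has order greater than $5$, and $\tau(\gamma)$ is a non-square in $\FF_\ell^\times$. In particular, the image of $P_{f,\ell}$ is not isomorphic to $A_4$, $S_4$ or $A_5$.
\end{lemm}

\begin{proof}
By proposition \ref{local}, the order of $\gamma$ is a multiple of the order of $q$ modulo $\ell$, which exceeds $5$ since $\ell>q^5$. Moreover $\tau(\gamma)=(1+q)^2/q$, and $\ell\nmid 1+q$.
\end{proof}

\begin{prop}\label{dichotomy}
Suppose that $N$ is squarefree, that $q$ divides the level of $f\in\calN(N)$, and that $\ell$ is admissible. If $P=P_{f,\ell}$ is not large, then for every $g\in G_\QQ$, the element $\tau(P(g))$ belongs to $\FF_\ell$, and it is either zero or of Legendre symbol $\chi_\ell(g)$.
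\end{prop}

\begin{proof}
If $\rhobar_{f,\ell}$ is reducible, then by lemma \ref{reducible} its trace takes values in $\FF_\ell$ and its determinant is an odd power of $\omega$. The result follows in this case.

Suppose now that $\rhobar_{f,\ell}$ is irreducible. By proposition \ref{local}, the inertia groups at the primes other than $\ell$ have images of odd order. Therefore $\chi_\ell$ is the only non-trivial quadratic character which can factor through $P$.

Suppose that the image of $P$ normalizes a torus. It is not contained in this torus, so it defines a non-trivial quadratic character, which must be $\chi_\ell$. Since $\chi_\ell(\Fr_q)=-1$, the element $\gamma=P(\Fr_q)$ lies outside the torus and has order $2$. This contradicts lemma \ref{frobq}. The same lemma excludes $A_4$, $S_4$ and $A_5$.

Since $P$ is not large, we can therefore assume that its image is contained in $\PGL_2(\FF_\ell)$. By lemma \ref{frobq} and (eq2), we have $s(\gamma)=-1$. Hence $s\circ P$ is non-trivial, so $s\circ P=\chi_\ell$, and the result follows from (eq2).
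\end{proof}

\section{The conjecture $\Css(N,p)$}\label{sieve}

In this chapter we prove theorem A and corollary B. We first treat the small levels, including level $1$, to which \S\ref{special} does not apply. We then show that the large representations can be avoided, and we apply this to squarefree levels and to arbitrary levels.

\Subsection{Small levels}\label{small}

\begin{prop}\label{ten}
If $N\leq10$ is squarefree, then $\Css(N,p)$ holds for all $p\nmid N$.
\end{prop}

\begin{proof}
Put $\ell=3$ if $N=3$ or $6$, put $\ell=5$ if $N=5$ or $10$, and put $\ell=7$ if $N=7$. If $N=1$ or $2$, choose $\ell\in\{3,5\}$ different from $p$. In all cases $\ell\neq p$, and by corollary \ref{count} the representation $\rhobar_{f,\ell}$ is reducible for every $f\in\calN(N)$.

Suppose that $\alpha_p(f)=\beta_p(f)=\alpha$. By lemma \ref{reducible}, we have $\overline{\alpha}=p^a=p^b$ in $\FF_\ell$, with $a-b$ odd. Hence $p$ has odd order modulo $\ell$, and so does $\overline{\alpha}$.

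Since $\alpha^2=p^{k-1}$ and $k$ is even, there is $\sigma\in G_\QQ$ such that $\sigma(\alpha)=-\alpha$. The conjugate form $f^\sigma$ belongs to $\calN(N)$ and has the double root $-\alpha$. The same argument shows that $-\overline{\alpha}$ has odd order. Then $-1$ has odd order in $\FF_\ell^\times$, which is absurd.
\end{proof}

\begin{coro}\label{one}
If $f$ has level $1$ and $p\geq5$, then either $a_p(f)=0$ or $\alpha_p(f)/\beta_p(f)$ is not a root of unity.
\end{coro}

\begin{proof}
Suppose that $\zeta=\alpha_p(f)/\beta_p(f)$ is a root of unity. The representation $\rhobar_{f,2}$ is trivial by \cite{Ta}, so the order of $\zeta$ is a power of $2$. By corollary \ref{count} and lemma \ref{reducible}, we have $\rhobar_{f,3}=1\oplus\omega$, so the order of $\zeta^2$ is a power of $3$. Hence $\zeta=\pm1$. Proposition \ref{ten} excludes $\zeta=1$, and $\zeta=-1$ means that $a_p(f)=0$.
\end{proof}

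\Subsection{Avoiding the large representations}\label{avoid}

Fix an integer $N\geq1$, and a polynomial $h\in\ZZ[X]$ of degree $d\geq1$ with $h(0)\neq0$. In this paragraph we only consider primes $\ell\geq7$ such that $\ell\nmid h(0)$ and $\ell^2-1\geq4d$.

For such a prime, let $\calP_\ell$ be the set of conjugacy classes of large representations of the form $P_{f,\ell}$, where the level of $f$ divides $N$. By corollary \ref{count}, we have $\sharp\calP_\ell\leq N^2\ell^2$. Given a sign $e_\ell\in\{\pm1\}$, put
\[ X_\ell=\{g\in G_\QQ \mid \chi_\ell(g)=e_\ell \text{ and } h(\tau(P(g)))\neq0 \text{ for all } P\in\calP_\ell\}. \]
This set is stable under conjugation, and it is the inverse image of a subset of a finite quotient of $G_\QQ$.

\begin{prop}\label{measure}
Let $\delta=\exp(-5dN^2)$, and let $\calL$ be a finite set of primes as above, with arbitrary signs $e_\ell$. The primes $p$ such that $\Fr_p\notin\bigcup_{\ell\in\calL}X_\ell$ have density at most $(1-\delta/2)^{\sharp\calL}$.
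\end{prop}

\begin{proof}
Let $Y$ be the complement of $\bigcup_{\ell\in\calL}X_\ell$ in $G_\QQ$. By Chebotarev's theorem, it is enough to bound the Haar measure of $Y$.

In each $\calP_\ell$, choose one representation for each possible kernel on $H$, and call $\calP'_\ell$ the resulting set. By (1) of lemma \ref{goursat}, and since $h$ has integer coefficients, the set $X_\ell$ does not change if we replace $\calP_\ell$ by $\calP'_\ell$. The same statement shows that representations in different characteristics have different kernels on $H$.

Fix $g\in G_\QQ$ and let $x\in H$ be distributed according to the Haar probability measure. By (2) of lemma \ref{goursat}, the elements $P(gx)$, for $P\in\bigcup_{\ell\in\calL}\calP'_\ell$, are independent, and each of them is uniformly distributed in the coset $P(g)P(H)$. The polynomial $h$ has at most $d$ roots in $\Fbar_\ell$, and they are non-zero. By lemma \ref{proportion}, if $P\in\calP'_\ell$, then the probability that $h(\tau(P(gx)))=0$ is at most $2d/(\ell^2-1)\leq1/2$.

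We have $\chi_\ell(gx)=\chi_\ell(g)$, and $1-y\geq\exp(-2y)$ for $0\leq y\leq1/2$. If $\chi_\ell(g)=e_\ell$, then the probability that $gx\in X_\ell$ is therefore at least
\[ \left(1-\frac{2d}{\ell^2-1}\right)^{N^2\ell^2}\geq\exp\left(-\frac{4dN^2\ell^2}{\ell^2-1}\right)\geq\delta. \]
These events are independent as $\ell$ varies. Hence the probability that $gx\in Y$ is at most $(1-\delta)^{n(g)}$, where $n(g)$ is the number of $\ell\in\calL$ such that $\chi_\ell(g)=e_\ell$.

Finally, the map $(\chi_\ell)_{\ell\in\calL}:G_\QQ\to\{\pm1\}^{\calL}$ is surjective. Integrating over $g$, we find that the measure of $Y$ is at most
\[ \int_{G_\QQ}(1-\delta)^{n(g)}\,dg=\left(1-\frac{\delta}{2}\right)^{\sharp\calL}. \]
\end{proof}

\Subsection{Squarefree levels}\label{squarefree}

In this paragraph, $N$ is squarefree.

\begin{theo}\label{value}
If $t$ is a non-zero algebraic number, then the set of primes $p\nmid N$ such that $t_p(f)=t$ for some $f\in\calN(N)$ of level greater than $1$ has density zero.
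\end{theo}

\begin{proof}
It is enough to fix a prime $q\mid N$ and to consider the forms whose level is divisible by $q$. Let $h\in\ZZ[X]$ be an irreducible polynomial such that $h(t)=0$. We use the admissible primes $\ell$ which satisfy the conditions of \S\ref{avoid} and which do not divide the leading coefficient of $h$. There are infinitely many of them, and for each one $\overline{t}\in\Fbar_\ell$ is defined and non-zero. Put
\[ e_\ell=-\left(\frac{\overline{t}}{\ell}\right)\ \text{ if }\overline{t}\in\FF_\ell,\qquad e_\ell=1\ \text{ otherwise.} \]

We claim that if $p\nmid N\ell$ and $\Fr_p\in X_\ell$, then $t_p(f)\neq t$ for every $f\in\calN(N)$ whose level is divisible by $q$. Suppose that $t_p(f)=t$ and let $P=P_{f,\ell}$. By (eq1) we have $\tau(P(\Fr_p))=\overline{t}$. Since $h(\overline{t})=0$, the definition of $X_\ell$ shows that $P$ is not large. By proposition \ref{dichotomy}, the element $\overline{t}$ then belongs to $\FF_\ell$, and its Legendre symbol is $\chi_\ell(\Fr_p)=e_\ell$. This contradicts the choice of $e_\ell$ and proves the claim.

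By proposition \ref{measure}, the set of exceptional primes has upper density at most $(1-\delta/2)^{\sharp\calL}$, for every finite set $\calL$ of primes as above. Since $\delta$ does not depend on $\calL$, this upper density is zero.
\end{proof}

\begin{rema}
For $t=4$, the claim in the proof is a finite criterion. It involves only the forms modulo $\ell$ of weight at most $\ell+1$, and it implies $\Css(f,p)$ in all weights. The value $t=0$ has to be excluded because both cosets of $\PSL_2(\FF_\ell)$ in $\PGL_2(\FF_\ell)$ contain elements of trace zero.
\end{rema}

The next lemma allows us to deal with all roots of unity at once.

\begin{lemm}\label{bounded}
There is an integer $m\geq1$, depending only on $N$, with the following property. If $p\nmid 15N$, if $f\in\calN(N)$ and if $\zeta=\alpha_p(f)/\beta_p(f)$ is a root of unity, then $\zeta^m=1$.
\end{lemm}

\begin{proof}
For $\ell=3$ and $\ell=5$, there are only finitely many representations $\rhobar_{f,\ell}$, by corollary \ref{count}. Let $m$ be a common multiple of the orders of their images. The root of unity $\zeta^m$ reduces to $1$ modulo a prime above $3$ and modulo a prime above $5$. Its order is therefore both a power of $3$ and a power of $5$.
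\end{proof}

\Subsection{Arbitrary levels}\label{arbitrary}

Now let $N$ be any positive integer and let $q\nmid N$ be a prime. Let $\calN(N,q)$ be the set of forms considered in (3) of theorem A; they are special at $q$. The proof of proposition \ref{dichotomy} no longer rules out the normalizers of tori. We show instead that these images exclude very few primes $p$.

We say that a prime $\ell$ is \emph{very admissible} if it is admissible and if the order of $q$ modulo $\ell$ is at least $\ell^{1/2}(\log\ell)^2$. Erd\H{o}s and Murty \cite{EM} proved that for every function $\eta(\ell)$ tending to $0$, this order is at least $\ell^{1/2+\eta(\ell)}$ for all $\ell$ outside a set of density zero. There are therefore infinitely many very admissible primes.

Let $Z_\ell$ be the set of primes $p\nmid Nq\ell$ for which there exists $f\in\calN(N,q)$ such that the image of $P_{f,\ell}$ normalizes a torus and $\overline{t_p(f)}=4$.

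\begin{lemm}\label{torus}
The upper density of $Z_\ell$ tends to $0$ as $\ell\to\infty$ through very admissible primes.
\end{lemm}

\begin{proof}
In this proof, the implied constants depend only on $N$. Suppose that the image of $P=P_{f,\ell}$ normalizes a torus. This image has order prime to $\ell$, so $P$ is unramified at $q$ and tamely ramified at $\ell$. The inverse image of the torus is $G_K$, where $[K:\QQ]\leq2$ and $K$ is unramified outside $N\ell$. The restriction of $P$ to $G_K$ is a character $\theta:G_K\to\Fbar_\ell^\times$.

By proposition \ref{local}, the conductor of $\theta$ divides $N\ell$. If $K=\QQ$, then $\theta$ factors through $A=(\ZZ/N\ell\ZZ)^\times$. If $K$ is quadratic, then $\theta$ is the quotient of a character by its conjugate, so it is trivial on the id\`eles of $\QQ$. It then factors through the narrow ring class group $A$ of $K$ of conductor $N\ell$.

By lemma \ref{frobq}, the element $P(\Fr_q)$ lies in the torus, and $\theta(\Fr_q)=q^{\pm1}$. Hence the order of $\theta$ is at least $\ell^{1/2}(\log\ell)^2$.

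If $\ell$ ramifies in $K$, then the narrow class number of $K$ is $O(\ell^{1/2}\log\ell)$ and the group $(\mathcal{O}_K/\ell)^\times/\FF_\ell^\times$ has order $\ell$. The prime-to-$\ell$ part of $\sharp A$ is then $O(\ell^{1/2}\log\ell)$, which is impossible for large $\ell$. We may therefore assume that $K$ is one of the finitely many fields of degree at most $2$ which are unramified outside $N$.

In that case $\sharp A=O(\ell)$, and $A$ has a cyclic subgroup of index $O(1)$. Hence for every $n$, it has $O(n)$ elements of order $n$. Let $B\subset A$ be the set of elements of order at most $\ell^{-1/2}\sharp A$. It depends only on $K$ and $\ell$, and it contains the kernel of $\theta$. Summing over the divisors of $\sharp A$, of which there are $O(\ell^{1/4})$, we get $\sharp B/\sharp A=O(\ell^{-1/4})$.

If $\overline{t_p(f)}=4$, then $P(\Fr_p)$ is unipotent and of order prime to $\ell$, so it is trivial. Thus $p$ splits in $K$, and the primes above $p$ have their classes in $B$. The lemma now follows from Chebotarev's theorem.
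\end{proof}

\begin{theo}\label{general}
Let $\mathcal{E}$ be the set of primes $p\nmid Nq$ such that $\eps(p)=\eps(q)$ for every quadratic character $\eps$ unramified outside $N$, and such that $t_p(f)=4$ for some $f\in\calN(N,q)$. Then $\mathcal{E}$ has density zero.
\end{theo}

\begin{proof}
We apply \S\ref{avoid} with $Nq$ in place of $N$, with $h=X-4$ and with $e_\ell=-1$. Let $\ell$ be very admissible, and let $p\in\mathcal{E}$ be such that $p\neq\ell$ and $\Fr_p\in X_\ell$. We claim that $p\in Z_\ell$.

Choose $f\in\calN(N,q)$ with $t_p(f)=4$ and put $P=P_{f,\ell}$. By the definition of $X_\ell$, the representation $P$ is not large. By lemma \ref{frobq}, its image is not $A_4$, $S_4$ or $A_5$. Suppose that its image can be conjugated into $\PGL_2(\FF_\ell)$. By proposition \ref{local}, the character $s\circ P$ is unramified outside $N\ell$. It is therefore of the form $\eps\chi_\ell^i$, with $\eps$ unramified outside $N$. Since $\eps(p)=\eps(q)$ and $(\frac{p}{\ell})=(\frac{q}{\ell})$, lemma \ref{frobq} gives
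\[ s(P(\Fr_p))=s(P(\Fr_q))=-1. \]
This contradicts (eq2), because $\tau(P(\Fr_p))=4$ is a square. The only remaining possibility is that the image of $P$ normalizes a torus (this includes the case where $\rhobar_{f,\ell}$ is reducible), and the claim is proved.

By proposition \ref{measure}, for every finite set $\calL$ of very admissible primes, the upper density of $\mathcal{E}$ is at most $(1-\delta/2)^{\sharp\calL}$ plus the sum of the upper densities of the $Z_\ell$ for $\ell\in\calL$. We first keep $\sharp\calL$ fixed and let the elements of $\calL$ tend to infinity, using lemma \ref{torus}. We then let $\sharp\calL$ tend to infinity.
\end{proof}

\Subsection{Main results}\label{main}

We can now prove the statements of the introduction.

\begin{proof}[Proof of theorem A]
Assertion (2) is proposition \ref{ten}, and (3) is theorem \ref{general}. For (1), let $m$ be as in lemma \ref{bounded}, and let $T$ be the finite set of the numbers $\zeta+2+\zeta^{-1}$ with $\zeta^m=1$ and $\zeta\neq-1$. These numbers are non-zero. Let $\calS_N$ be the set of primes $p\nmid 30N$ such that $t_p(f)\notin T$ for all $f\in\calN(N)$ of level greater than $1$. By theorem \ref{value}, this set has density one.

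Let $p\in\calS_N$ and $f\in\calN(N)$, and suppose that $\zeta=\alpha_p(f)/\beta_p(f)$ is a root of unity. If $f$ has level greater than $1$, then $\zeta^m=1$ and $t_p(f)\notin T$, so that $\zeta=-1$. If $f$ has level $1$, then $\zeta=-1$ by corollary \ref{one}. In both cases $a_p(f)=0$. In particular $\zeta$ is never equal to $1$, which is $\Css(N,p)$.
\end{proof}

\begin{proof}[Proof of corollary B]
An endomorphism of a plane with distinct eigenvalues is semisimple, which gives (1).

On the $p$-new subspace of $S_k(\Gamma_0(Np))$, we have $U_p^2=p^{k-2}$. The $p$-old subspace is a direct sum of planes spanned by $f(nz)$ and $f(npz)$, with $f\in\calN(N)$ and $n\mid N$. On such a plane, the characteristic polynomial of $U_p$ is $X^2-a_p(f)X+p^{k-1}$. This gives (2).

For (3), we use the main theorem of \cite{CT}: if $p$ is odd and does not divide $N$, then only finitely many eigenforms of level $\Gamma_1(N)$ and even weight have $a_p(f)=0$ and no complex multiplication. No form of $\calN(N)$ has complex multiplication, since a form with complex multiplication has level greater than $1$ and is not special at any prime. By theorem A, the quotient $\alpha/\beta=\alpha_p(f)/\beta_p(f)$ is therefore not a root of unity, except for finitely many $f\in\calN(N)$.

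Let $f$ be such that $\alpha/\beta$ is not a root of unity. Let $W$ be the realization of $M_f$ over $\Qbar_\ell$, with $\ell\neq p$, and let $v_\alpha$ and $v_\beta$ be eigenvectors of the geometric Frobenius. Tate classes can occur only in the spaces $W^{\otimes 2n}(n(k-1))$. Over any finite extension of $\FF_p$, they are spanned by the tensors having $n$ factors $v_\alpha$ and $n$ factors $v_\beta$. Since permutations of the factors are algebraic, it is enough to show that $v_\alpha\otimes v_\beta$ is a linear combination of algebraic classes.

The projection to $M_f\otimes M_f$ of the diagonal of the Kuga--Sato variety is a non-zero multiple of $v_\alpha\otimes v_\beta-v_\beta\otimes v_\alpha$. Let $F$ be the Frobenius correspondence. Applying $(F-\beta)\otimes1$ to this class gives a non-zero multiple of $v_\alpha\otimes v_\beta$, which finishes the proof.
\end{proof}

\end{document}
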